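\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Om}{{\Omega}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds and self-adjointness]{On the lower bounds which force essential self-adjointness of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which functions $Q$ the inequality $V\geq Q$ implies that $-\Delta+V$ is essentially self-adjoint, and we give necessary and sufficient conditions in the two classical settings. Let first $Q\leq0$ be any locally square integrable function on $\IR^n$, $n\leq3$, and let $r(x)\leq1$ be the radius of the largest ball centered at $x$ on which $-\Delta+Q\geq0$. We prove that all $V\geq Q$ give essentially self-adjoint operators if and only if the metric $r(x)|dx|$ is complete. In particular, Oleinik's condition of classical completeness is necessary. Both statements are false for every $n\geq4$. Let next $Q=q(\dist(x,\partial\Om))$ on a smooth bounded domain of any dimension, with no restriction on the sign, growth or oscillation of $q$. Then the exact condition is that the Cauchy kernel of $y''=qy$, cut off at conjugate points, has no majorant $h(t)h(s)$ with $h\in L^2$. The main step is the construction of a square integrable wave which carries a current to infinity along an irregular chain of potential wells.
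\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

A quantum particle in a domain $\Om\subset\IR^n$ can get away in two ways. It can tunnel through a barrier and arrive at $\partial\Om$, or it can be driven to infinity in finite time by an attractive force. In both cases the potential no longer determines the evolution, that is,
\[
H=-\Delta+V
\]
is not essentially self-adjoint on $C_0^\infty(\Om)$. The standard way of excluding this is to impose a lower bound $V\geq Q$. We call $Q$ \emph{confining} if this bound alone guarantees essential self-adjointness.

Many confining bounds are known. On a bounded domain, with $d(x)=\dist(x,\partial\Om)$, the basic one is $\frac34d^{-2}$; see \cite{RS,Bru}. G.~and I.~Nenciu \cite{NN} asked how far such a bound can be weakened. Working with functions of $d$, and leaving oscillations aside, they proved that
\begin{equation}\label{E:NN}
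\frac1{d^2}\Bigl(\frac34-\frac1{\ln d^{-1}}-\frac1{\ln d^{-1}\cdot\ln\ln d^{-1}}-\cdots\Bigr),
\end{equation}
with finitely many terms, is confining, and that the constants are optimal. For later work see \cite{PRS,NN2,BLV}. On $\IR^n$, the basic bound $-C|x|^2$ was refined by Levinson, Sears, Ikebe and Kato, Rofe-Beketov and others \cite{Lev,Sea,IK,RB}. This line of work led to the theorem of Oleinik \cite{Ole}: if $q\geq1$, $q^{-1/2}$ is Lipschitz, and
\begin{equation}\label{E:Ole}
\int_\gamma\frac{ds}{\sqrt q}=\infty\qquad\text{for every curve $\gamma$ going to infinity},
\end{equation}
then $-q$ is confining. Extensions can be found in \cite{BMS,Mil}, and a detailed history in \cite{BMS}.

These are sufficient conditions, whose sharpness is tested on examples. The question behind them is to decide exactly which $Q$ are confining. We answer it for all $Q\leq0$ on $\IR^n$, $n\leq3$ (Theorem~\ref{T:1}), and for all $Q=q(d)$ on smooth bounded domains in every dimension (Theorem~\ref{T:2}).

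Two comments will help to place these results. First, the integral in \eqref{E:Ole} is a classical travel time, and for a single potential neither of classical and quantum completeness implies the other \cite{RR}. Theorem~\ref{T:1} restores the equivalence. One has to consider all potentials above $Q$, which removes the effect of coherent reflections, and to replace the wavelength $q^{-1/2}$ by a length defined spectrally. The resulting equivalence holds precisely in dimensions $n\leq3$ (Theorem~\ref{T:3}). We do not obtain a criterion for general non-isotropic bounds which are unbounded above, nor for general non-radial $Q\leq0$ when $n\geq4$.

Second, the difficulty lies in necessity. Sufficiency in Theorem~\ref{T:1} comes from the identity of Agmon used in \cite{Agm,NN}, taken at a non-real energy. For the converse we are given only a sequence of wells, of unknown shapes and in irregular positions. By raising the potential we have to make them transmit a wave all the way to infinity, and neither separation of variables nor a WKB approximation is available.

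Section~\ref{S:2} contains the statements, examples and a comparison with earlier work. In Section~\ref{S:3} we estimate the current of a solution, and in Section~\ref{S:4} we prepare the construction of solutions with non-zero current. The theorems are proved in Section~\ref{S:5}.

\section{Main results}\label{S:2}

All potentials are real. A function $Q\in L^2_\loc(\Om)$ is \emph{confining} if $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\Om)$ whenever $0\leq V-Q\in L^\infty_\loc(\Om)$. Adding a bounded function to $Q$ does not affect this property.

We begin with $\Om=\IR^n$, and assume $Q\in L^2_\loc$ if $n\leq3$ and $Q\in L^\infty_\loc$ if $n\geq4$. Set
\begin{equation}\label{E:r}
r(x)=r_Q(x)=\sup\bigl\{\rho\in(0,1]\,:\,-\Delta+Q\geq0\ \text{on}\ C_0^\infty(B(x,\rho))\bigr\}.
\end{equation}
This function is positive by Sobolev's inequality, and inclusion of balls shows that $|r(x)-r(y)|\leq|x-y|$.

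\medskip
\noindent\textbf{Condition (C).} \textit{The metric $r(x)|dx|$ is complete, that is, $\int_\gamma r\,ds=\infty$ for every locally rectifiable curve $\gamma$ going to infinity.}
\medskip

Our main result is the following.

\begin{theorem}\label{T:1}
Let $n\leq3$, $Q\in L^2_\loc(\IR^n)$ and $Q\leq0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Q$ satisfies condition {\rm(C)}.
\item[(ii)] The operator $(-i\nabla-A)^2+V$ is essentially self-adjoint on $C_0^\infty(\IR^n)$ for every smooth real vector potential $A$ and every $V\in L^2_\loc$ with $V\geq Q$.
\item[(iii)] $Q$ is confining.
\end{enumerate}
\end{theorem}

No symmetry, monotonicity or continuity is assumed, and $L^2_\loc$ is the largest class for which the operators are defined on $C_0^\infty$. A first consequence is the converse of Oleinik's theorem.

\begin{coro}\label{C:Ole}
Let $n\leq3$, $q\geq1$, and let $q^{-1/2}$ be Lipschitz on $\IR^n$. Then $-q$ is confining if and only if \eqref{E:Ole} holds.
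\end{coro}

For less regular $Q$, condition (C) is sensitive to constants, as \eqref{E:NN} is. Consider the row of wells
\begin{equation}\label{E:wells}
Q=-\sum_{j\geq1}\frac{\lambda^2}{\rho_j^2}\,1_{B(x_j,\rho_j)},\qquad x_j=(j^{1/3},0,\dots,0).
\end{equation}
The spacings $l_j=|x_{j+1}-x_j|$ are square summable. Take $n=3$ and $\rho_j=2^{-j}$. If $\lambda>\pi/2$, each well has a bound state, so $r(x_j)\leq C_\lambda\rho_j$. The half-axis then has finite length in the metric $r|dx|$, and $Q$ is not confining. If $0<\lambda<\pi/2$, each well has a positive zero energy solution, equal to $1+C_\lambda\rho_j/|x-x_j|$ outside the well. Patching these solutions together produces errors $O(\rho_jl_j^{-3})=O(1)$. Thus $-\Delta+Q$ is bounded below, and $Q$ is confining, since semibounded Schr\"odinger operators on $\IR^n$ with locally bounded potentials are essentially self-adjoint (the Povzner--Wienholtz theorem, see \cite{BMS}).

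We turn to bounded domains. Let $q$ be a locally bounded Borel function on $(0,\infty)$, and let $u_s$ solve $u''=qu$ with $u_s(s)=0$, $u_s'(s)=1$. Define
\begin{equation}\label{E:K}
K(t,s)=
\begin{cases}
|u_s(t)|,&\text{if $u_s$ has no zero strictly between $s$ and $t$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
By Sturm's separation theorem, $K(t,s)=K(s,t)$.

\medskip
\noindent\textbf{Condition (K).} \textit{There is no square integrable function $h:(0,1)\to(0,\infty)$ such that}
\begin{equation}\label{E:maj}
K(t,s)\leq h(t)h(s)\qquad\text{for all}\quad s,t\in(0,1).
\end{equation}

\begin{theorem}\label{T:2}
Let $\Om\subset\IR^n$, $n\geq1$, be a bounded domain with $C^4$ boundary. Then $q(d(x))$ is confining on $\Om$ if and only if $q$ satisfies condition {\rm(K)}.
\end{theorem}

Suppose for example that $u''=qu$ is non-oscillatory at $0$. Then $K(t,s)=|u_s(t)|$ for all small $s,t$, and (K) reduces to Weyl's limit point condition. So every non-oscillatory limit point potential is a confining bound in all dimensions, and no limit circle potential is. The bounds \eqref{E:NN} are of this kind; note that \cite{NN} requires only a $C^2$ boundary for them.

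At the other extreme, let $I_k\subset(0,1)$ be disjoint intervals. Since \eqref{E:maj} implies $\|K\|_{L^2(I_k\times I_k)}\leq\int_{I_k}h^2$, condition (K) holds if $\sum_k\|K\|_{L^2(I_k\times I_k)}=\infty$. For instance, barriers $q=\lambda_k^2$ on $I_k$, with $\lambda_k|I_k|\geq1$, confine as soon as $\sum\lambda_k^{-2}e^{\lambda_k|I_k|}=\infty$, however negative $q$ is between them.

Our last theorem shows that the restriction on the dimension in Theorem~\ref{T:1} is optimal.

\begin{theorem}\label{T:3}
Let $n\geq4$. Every $Q\in L^\infty_\loc(\IR^n)$ satisfying {\rm(C)} is confining, but there is a confining $Q\in L^\infty_\loc(\IR^n)$, $Q\leq0$, which does not satisfy {\rm(C)}.
\end{theorem}

Corollary~\ref{C:Ole} also fails for $n\geq4$. Write $x=(x_1,x')$ and take $q^{-1/2}=\min\{1,\,2|x'|+(1+x_1^2)^{-1}\}$. Then \eqref{E:Ole} is violated on the axis, while Hardy's inequality in $x'$ gives $-\Delta-q\geq-1$.

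We close this section with the relation to earlier work. The closest result to (i)$\Rightarrow$(ii) is \cite[Theorem~2.7]{BMS}, which extends \cite{RB,Ole}. It assumes $-\delta\Delta+V\geq-q$ as forms, with $\delta<1$ and $q$ as in Oleinik's theorem. This implies $r_V\geq cq^{-1/2}$, and our sufficiency statement should be regarded as a variant of it. Local length scales attached to a potential are also a familiar tool; see \cite{Shen}. That the behavior of $V$ in a tube can destroy essential self-adjointness goes back to Eastham, Evans and McLeod \cite{EEM}. In one dimension, criteria involving only a sequence of intervals are due to Hartman and Ismagilov \cite{Har,Ism} (see also \cite{Read}), the $L^2$ norms of the Cauchy kernel on such intervals were used by Mirzoev \cite{Mir}, and Kurss \cite{Kur} proved a comparison theorem in the non-oscillatory case. To our knowledge, the necessity of (C), its dependence on the dimension, and the criterion (K) are new.

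\section{Agmon-type estimates for the current}\label{S:3}

Write $\nabla_A=\nabla-iA$. Let $\psi\in L^2$ be a distributional solution of
\begin{equation}\label{E:def}
-\nabla_A^2\psi+V\psi=\pm i\psi .
\end{equation}
Essential self-adjointness means that every such $\psi$ vanishes \cite{RS}. If $A$ is smooth and either $V\in L^\infty_\loc$, or $n\leq3$ and $V\in L^2_\loc$, then $\psi\in H^2_\loc$; see \cite[Theorem~2.3]{BMS}. The current $J=\Im(\bar\psi\nabla_A\psi)$ satisfies
\begin{equation}\label{E:div}
\dv J=\mp|\psi|^2,\qquad |\nabla_A\psi|^2=\bigl|\nabla|\psi|\bigr|^2+\frac{|J|^2}{|\psi|^2}\quad\text{a.e.},
\end{equation}
where the quotient is read as $0$ on $\{\psi=0\}$.

\begin{prop}\label{P:suff}
Let $\Om=\IR^n$ and $V\geq Q$, where $V$ and $Q$ are in $L^2_\loc$ if $n\leq3$ and in $L^\infty_\loc$ if $n\geq4$. Then every solution $\psi\in L^2$ of \eqref{E:def} satisfies
\begin{equation}\label{E:cur}
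\int r\,|J|\,dx\leq C_n\|\psi\|^2.
\end{equation}
If $Q$ satisfies {\rm(C)}, then $\psi=0$.
\end{prop}

\begin{proof}
Fix $z\in\IR^n$. Choose $\chi\in C_0^\infty(B(z,r(z)/2))$ with $0\leq\chi\leq1$, $\chi=1$ on $B(z,r(z)/4)$ and $|\nabla\chi|\leq5/r(z)$. Multiplying \eqref{E:def} by $\chi^2\bar\psi$ and taking real parts gives Agmon's identity
\[
\int|\nabla_A(\chi\psi)|^2+V\chi^2|\psi|^2=\int|\nabla\chi|^2|\psi|^2 .
\]
The left-hand side equals
\[
\int\Bigl(\bigl|\nabla(\chi|\psi|)\bigr|^2+V\chi^2|\psi|^2\Bigr)+\int\chi^2\frac{|J|^2}{|\psi|^2},
\]
and the first integral is non-negative by \eqref{E:r}. By the Cauchy--Schwarz inequality, $\int\chi^2|J|\leq\|\chi\psi\|\,\|\psi\nabla\chi\|$. Hence
\[
\int_{B(z,r(z)/4)}r|J|\leq C\int_{B(z,r(z)/2)}|\psi|^2 .
\]
Vitali's lemma gives disjoint balls $B(z_i,r(z_i)/20)$ such that the balls $B(z_i,r(z_i)/4)$ cover $\IR^n$. As $r$ is $1$-Lipschitz, the balls $B(z_i,r(z_i)/2)$ have bounded overlap. Summing over $i$ proves \eqref{E:cur}.

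Let $\tau(x)$ be the distance from $0$ to $x$ in the metric $r|dx|$, so that $|\nabla\tau|\leq r$. Under (C), $\tau(x)\to\infty$ as $|x|\to\infty$, by the Hopf--Rinow theorem applied to a smooth comparable metric. Thus \eqref{E:div} and \eqref{E:cur} give
\[
\int(1-\tau/T)_+|\psi|^2\leq\frac1T\int r|J|\leq\frac{C_n}T\|\psi\|^2 .
\]
Letting $T\to\infty$ we obtain $\psi=0$.
\end{proof}

\section{Solutions which carry a current}\label{S:4}

We start with two lemmas which serve for both Theorem~\ref{T:1} and Theorem~\ref{T:2}.

\begin{lemma}\label{L:flux}
Let $\psi\in L^2(\Om)\cap L^\infty_\loc(\Om)$, and let $V_*\geq Q$ be measurable, with $V_*\psi\in L^2_\loc(\Om)$. If $e=-\Delta\psi+V_*\psi$ belongs to $L^2(\Om)$ and $\Im\int\bar\psi e\neq0$, then $Q$ is not confining.
\end{lemma}

\begin{proof}
Take a locally finite partition of $\Om$ into relatively compact sets $E_k$. On $E_k$ put $V=Q+\min(V_*-Q,M_k)$, with $M_k>0$ so large that $\|(V_*-V)\psi\|_{L^2(E_k)}\leq2^{-k}$. For $H=-\Delta+V$ we get $\psi\in\mathcal D(H^*)$ and $H^*\psi=e-(V_*-V)\psi$. So $\Im\langle\psi,H^*\psi\rangle\neq0$, and $H^*$ is not symmetric.
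\end{proof}

The second lemma uses the classical amplitude--phase form of solutions (Ermakov, Milne). The point is that the coefficient $k$ has to be non-positive wherever $P$ vanishes.

\begin{lemma}\label{L:Hill}
Let $P\geq0$ be continuous on $\IR$, with $\int_{2i}^{2i+2}P\geq c>0$ for all $i\in\ZZ$. Then there are a real continuous $k\leq P$ and a bounded complex $\Phi\in C^2(\IR)$ such that $\Phi''=-k\Phi$ and $\Im(\bar\Phi\Phi')$ is a non-zero constant.
\end{lemma}

\begin{proof}
Choose continuous probability densities $\mu_i\leq2P/c$ supported in $(2i,2i+2)$, and independent random points $c_i$ with these densities. Put $b_0(s)=(s-c_i)(s-c_{i+1})$ on $[c_i,c_{i+1}]$. Then $|b_0|\leq4$ and $b_0''=2-\sum(c_{i+1}-c_{i-1})\delta_{c_i}$. The mean $b=\mathbb Eb_0$ is therefore $C^2$, with $|b|\leq4$ and
\[
b''=2-\sum_i\mathbb E(c_{i+1}-c_{i-1})\,\mu_i\geq2-\frac{12}cP .
\]
Set $a=1+\varepsilon^2b$ and $\Phi(s)=a(s)\exp\bigl(i\varepsilon\int_0^sa^{-2}\bigr)$. Then $\Im(\bar\Phi\Phi')=\varepsilon$ and $\Phi''=-k\Phi$, where
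\[
k=\frac{\varepsilon^2}{a^4}-\frac{a''}a\leq\varepsilon^2\Bigl(\frac1{a^4}-\frac2a\Bigr)+\frac{12\varepsilon^2}{ca}P .
\]
For small $\varepsilon>0$ this is at most $P$.
\end{proof}

For the rest of this section, $n\leq3$, $Q\leq0$ is in $L^2_\loc(\IR^n)$, and (C) fails. The constants $c,C$ depend only on $n$. The wave will have the form $w\Phi(S)$, with an amplitude $w$ supported in a chain of balls and cylinders, and a function $S$ satisfying $\dv(w^2\nabla S)=0$ away from a source. We construct the chain, $w$ and $S$ in this order.

\begin{lemma}\label{L:chain}
For every $\Lambda\geq1$ there are points $x_j\to\infty$ and numbers $R_j>0$, $j\geq0$, with the following properties.
\begin{enumerate}
\item[(a)] $\sum R_j^2<\infty$, $\frac34\leq R_{j+1}^2/R_j^2\leq\frac43$, and $R_j/20\leq|x_{j+1}-x_j|\leq R_j$.
\item[(b)] $r(x_j)<1$ and $r(x_j)\leq R_j/\Lambda$.
\item[(c)] Consecutive segments $\Gamma_j=[x_j,x_{j+1}]$ form an angle of at least $\pi/3$, and $\dist(\Gamma_j,\Gamma_k)\geq c_0\max(R_j,R_k)$ for $|j-k|\geq2$. Here $c_0>0$ is an absolute constant.
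\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve going to infinity, parametrized by arc length, with $\int_\gamma r\,ds<\infty$. Put $s_0=0$, $y_k=\gamma(s_k)$ and $s_{k+1}=s_k+r(y_k)/2$. Then $y_k\to\infty$ and $\sum r(y_k)^2\leq4\int_\gamma r\,ds$. Dropping finitely many points, we may assume $r(y_k)<1$. Let $a_k=\Lambda r(y_k)$.

An infinite set $I=\{0=i_0<i_1<\cdots\}$ divides the indices into blocks $[i_j,i_{j+1})$. Let $j(k)$ be the number of the block containing $k$, and set
\[
x_j=y_{i_j},\qquad R_j^2=\sum_{k\geq0}\Bigl(\frac34\Bigr)^{|j-j(k)|}a_k^2 .
\]
For every $I$ we have $\sum R_j^2\leq7\sum a_k^2$, the bounds on $R_{j+1}/R_j$ in (a), and (b). When elements are removed from $I$, blocks merge, and the number $R$ of a new block is at least that of each old block contained in it.

Call $I$ admissible if $|x_{j+1}-x_j|\leq R_j$ for all $j$. The set of all indices is admissible. Since $y_k\to\infty$ and $R_j^2\leq\sum a_k^2$, each index has only finitely many possible successors in admissible sets. Along a totally ordered decreasing family of admissible sets the successors therefore stabilize, and the intersection is infinite and admissible. By Zorn's lemma there is a minimal admissible $I$, which we now fix.

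Let $k\geq i+2$, and let $R_{i,k}$ be the number attached to the block obtained by merging the blocks $i,\dots,k-1$. Minimality gives
\begin{equation}\label{E:min}
|x_k-x_i|>R_{i,k}\geq\max_{i\leq j<k}R_j .
\end{equation}
Let $j\geq1$. At least half of the sum defining $R_j^2$ comes from the terms with $j(k)\leq j$, or from those with $j(k)\geq j$. In the first case $R_{j,j+2}^2\geq R_{j+1}^2+R_j^2/8$, so that
\[
|x_{j+1}-x_j|>\bigl(R_{j+1}^2+R_j^2/8\bigr)^{1/2}-R_{j+1}\geq R_j/20 .
\]
In the second case we merge with the block $j-1$ instead. This proves (a), once $x_0$ is dropped.

By \eqref{E:min}, the longest side of the triangle $x_jx_{j+1}x_{j+2}$ is opposite to $x_{j+1}$. This gives the bound on the angles. Now let $k\geq j+2$, $R=\max(R_j,R_k)$, and consider $p=\alpha x_j+(1-\alpha)x_{j+1}$ and $p'=\beta x_{k+1}+(1-\beta)x_k$ with $\alpha,\beta\in[0,1]$. We have the identity
\begin{align*}
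|p-p'|^2={}&\alpha\beta|x_j-x_{k+1}|^2+\alpha(1-\beta)|x_j-x_k|^2\\
&+(1-\alpha)\beta|x_{j+1}-x_{k+1}|^2+(1-\alpha)(1-\beta)|x_{j+1}-x_k|^2\\
&-\alpha(1-\alpha)|x_j-x_{j+1}|^2-\beta(1-\beta)|x_k-x_{k+1}|^2 .
\end{align*}
If $k\geq j+3$, the first four squared distances exceed $\max(R_{j+1}^2,R_{k-1}^2)\geq\frac34R^2$, and so $|p-p'|^2\geq R^2/4$. If $k=j+2$, the first three exceed $R^2$, $R_j^2$ and $R_k^2$ respectively, and so
\[
|p-p'|^2\geq\alpha^2R_j^2+\beta^2R_k^2-\alpha\beta R_jR_k+(1-\alpha)(1-\beta)\frac{R_{j+1}^2}{400}\geq c_0^2R^2 .\qedhere
\]
\end{proof}

The next lemma is where the dimension matters. We write $B_\rho=B(0,\rho)$.

\begin{lemma}\label{L:bump}
There is $\delta=\delta(n)\in(0,\frac1{16})$ with the following property. Let $0\leq q\in L^2(B_1)$, and suppose that $-\Delta-q$ is not non-negative on $C_0^\infty(B_\delta)$. Then there is $u\in H^2(\IR^n)$, positive on $B_1$ and zero elsewhere, such that
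\begin{gather*}
\Delta u+qu\geq c\ \text{ on }B_1,\qquad u\geq c\ \text{ on }B_{9/10},\\
\|u\|_{L^2}+\|u\|_{C^{1,1}(\IR^n\setminus B_{1/8})}\leq C .
\end{gather*}
\end{lemma}

\begin{proof}
The lowest Dirichlet eigenvalue of $-\Delta-\theta q1_{B_\delta}$ on $B_{1/4}$ is positive for $\theta=0$ and negative for $\theta=1$. It vanishes for some $\theta\in(0,1)$. Let $0\leq g\in H^2(B_{1/4})$ be the corresponding eigenfunction, normalized so that $m=\theta q1_{B_\delta}g$ has integral $1$. If $G$ is the Dirichlet Green function of $B_{1/4}$, then $g=\int G(\cdot,y)m(y)\,dy$. Because $n\leq3$,
\[
\|g\|_{L^2}\leq\sup_y\|G(\cdot,y)\|_{L^2}\leq C .
\]
Moreover, $g-G(\cdot,0)=O(\delta)$ in $C^2(\{\frac18\leq|x|\leq\frac15\})$.

Define $g_0=0$ outside $B_1$, and
\[
g_0(x)=\frac1{n|B_1|}\int_{|x|}^1(t^{1-n}-t)\,dt\qquad\text{in }B_1 .
\]
Away from the origin $g_0$ is $C^{1,1}$, and $\Delta g_0=|B_1|^{-1}$ in $B_1\setminus\{0\}$. In $B_{1/4}$,
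\[
g_1:=g_0-G(\cdot,0)=\frac1{n|B_1|}\Bigl(\int_{1/4}^1t^{1-n}\,dt-\frac{1-|x|^2}2\Bigr)\geq\frac1{4n|B_1|}.
\]
Fix $\chi\in C_0^\infty(B_{1/5})$ equal to $1$ on $B_{1/8}$, and set $u=g_0+\chi\,(g-G(\cdot,0))$. On $B_{1/8}$ we have $u=g+g_1$, so $u\geq c$ and $\Delta u+qu\geq\Delta g_1=|B_1|^{-1}$. Outside $B_{1/8}$, the difference $u-g_0$ is $O(\delta)$ in $C^2$ and vanishes for $|x|\geq\frac15$. All claims follow for small $\delta$.
\end{proof}

\subsection*{The amplitude}
Fix a small absolute constant $\eta>0$. Apply Lemma~\ref{L:chain} with $\Lambda=2/(\delta\eta)$, and put
\[
\rho_j=\eta R_j,\qquad D_j=B(x_j,\rho_j),\qquad W_j=\overline{B(x_j,\rho_j/4)}.
\]
By (b), $-\Delta+Q$ is not non-negative on $B(x_j,\delta\rho_j)$.

By \emph{$j$-units} we mean the coordinates $x=x_j+\rho_j(t,y)$, $t\in\IR$, $y\in\IR^{n-1}$, with the $t$-axis pointing along $\Gamma_j$. In these units amplitudes are divided by $\rho_j^{1-n/2}$ and potentials are multiplied by $\rho_j^2$. Integrals $\int w^2|\nabla S|^2$ are unchanged by this scaling, and $j$-units and $(j+1)$-units are comparable.

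Let $u_j$ be the amplitude on $D_j$ given in $j$-units by Lemma~\ref{L:bump}, with $q=-Q$. Put $L_j=|x_{j+1}-x_j|/\rho_j$ and $\theta_j=\rho_{j+1}/\rho_j$, and define in $j$-units a cylinder and its neck,
\begin{align*}
Z_j&=\{\tfrac12<t<L_j-\tfrac12\theta_j,\ |y|<\tfrac1{10}\},\\
T_j&=Z_j\cap\{|t-\tfrac12L_j|<1\}.
\end{align*}
By (a) and (c), the following holds if $\eta$ is small enough. We have $10\leq L_j\leq1/\eta$. The balls $D_j$ are disjoint, the cylinders $Z_j$ are disjoint, and $Z_j$ meets only the balls $D_j$ and $D_{j+1}$. For $|j-k|\geq2$, the sets $D_j\cup Z_j$ and $D_k\cup Z_k$ are at distance at least $\max(\rho_j,\rho_k)$.

Choose smooth functions $0\leq\chi_j(t)\leq1$ with uniformly bounded $C^2$ norms, positive exactly on $(\frac12,L_j-\frac12\theta_j)$ and equal to $1$ on $[\frac34,L_j-\frac34\theta_j]$. In $j$-units let
\[
v_j=\chi_j(t)\,e^{40t}\,(1-100|y|^2)_+^2 .
\]
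The part of $Z_j$ where $\chi_j\neq1$ lies in $B(x_j,\frac9{10}\rho_j)\cup B(x_{j+1},\frac9{10}\rho_{j+1})$. On the rest of $Z_j$, with $s=1-100|y|^2$,
\[
\Delta v_j=e^{40t}\bigl(1600s^2+800(1-s)-400(n-1)s\bigr)\geq400 .
\]
For a small parameter $\kappa>0$, to be fixed later, set
\[
w=\sum_j(u_j+\kappa v_j),\qquad U=\{w>0\}=\bigcup_j(D_j\cup Z_j).
\]
The sum is locally finite, $w\in H^2_\loc(\IR^n)$, and
\begin{equation}\label{E:mass}
\|w\|_{L^2}^2\leq C\sum\rho_j^2<\infty .
\end{equation}
In the balls, the terms $\kappa\Delta v_j=O(\kappa)$ are absorbed by the lower bound of Lemma~\ref{L:bump}. As $Q\leq0$, we obtain for all small $\kappa$
\begin{equation}\label{E:slack}
\Delta w-Qw\geq c\kappa\qquad\text{on $D_j\cup Z_j$, in $j$-units}.
\end{equation}

\subsection*{The phase}
Let $m_j$ be a smooth probability density supported in the ball of radius $\rho_j/20$ about the midpoint of $\Gamma_j$, obtained by scaling a fixed one. Its support lies in $T_j$.

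\begin{prop}\label{P:phase}
There is a real function $S\in C^1(U)\cap H^2_\loc(U)$, bounded on each $D_j\cup Z_j$, such that $\dv(w^2\nabla S)=-\kappa^2m_0$ in $U$ and, with $C$ independent of $\kappa$ and $j$:
\begin{enumerate}
\item[(1)] $\osc_{W_j}S\leq C\kappa$;
\item[(2)] for every interval of length $1$, at most $C$ indices $j$ have $S(x_j)$ in that interval;
\item[(3)] $|\nabla w|^2\leq Cw$ and $w|\nabla S|^2\leq C$ on $(D_j\cup Z_j)\setminus W_j$, in $j$-units.
\end{enumerate}
\end{prop}

\begin{proof}
We use the standard interior estimates for elliptic equations in divergence form \cite[Chapter~8]{GT}.

\emph{Step 1: a finite chain.} Let $U_N=\bigcup_{j\leq N}(D_j\cup Z_j)$, $N\geq2$. The functions $\zeta\in H^1_\loc(U_N)$ with $\int w^2|\nabla\zeta|^2<\infty$ form, modulo constants, a Hilbert space. By Poincar\'e's inequality on a relatively compact subdomain, $\zeta\mapsto\int(m_0-m_N)\zeta$ is a bounded functional on it. So there is $S=S_N$ in this space with
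\begin{equation}\label{E:weak}
\int_{U_N}w^2\nabla S\cdot\nabla\zeta=\kappa^2\int(m_0-m_N)\zeta\qquad\text{for all such }\zeta .
\end{equation}
Since $w$ is positive and locally H\"older continuous in $U$, $S$ is locally $C^{1,\alpha}$. Put $\cE(E)=\kappa^{-2}\int_Ew^2|\nabla S|^2$. The choice $\zeta=\min(\max(S,a),b)$ gives
\begin{equation}\label{E:level}
\cE(\{a\leq S\leq b\})\leq b-a .
\end{equation}

\emph{Step 2: the necks.} We work in $j$-units and claim that
\begin{equation}\label{E:neck}
\osc_{T_j}S\leq C\bigl(1+\cE(Z_j)^{1/2}\bigr).
\end{equation}
On $Z_j\cap\{|t-L_j/2|<2\}$ we have $\kappa^{-2}w^2=e^{80t}(1-100|y|^2)^4$. After division by $\kappa^2$, the equation there does not involve $\kappa$ and has a bounded right-hand side. Away from the lateral boundary, local boundedness of solutions and Poincar\'e's inequality bound the local oscillation of $S$ by the right-hand side of \eqref{E:neck}.

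Near the lateral boundary, which is present only for $n\geq2$, we remove the degeneracy by adding variables. Write $y=(\frac1{10}-|z|)\omega$, with $|\omega|=1$ and $z\in\IR^5$. The weight is comparable to $|z|^4$, the radial density of Lebesgue measure in $\IR^5$. In the variables $(t,\omega,z)$, the energy $\cE$ thus becomes a uniformly elliptic form with bounded coefficients, invariant under rotations of $z$. The set $\{z=0\}$ has codimension $5$, so $S$ is in $H^1$ across it. It is also a weak solution across this set, because the average of a test function over the rotations of $z$ is allowed in \eqref{E:weak}. The same interior estimates therefore apply. Covering $T_j$ by a bounded number of patches proves \eqref{E:neck}.

\emph{Step 3: a uniform bound.} Let $O_j=Z_{j-1}\cup D_j\cup Z_j$, with $Z_{-1}=\emptyset$. We have $w\geq c\kappa$ on $B(x_j,\frac9{10}\rho_j)$, and on the two cylinders of half the radius of $Z_{j-1}$ and $Z_j$ which lead from this ball through the necks. Poincar\'e's inequality on these three overlapping convex sets, together with \eqref{E:neck}, gives
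\begin{equation}\label{E:two}
\osc_{T_{j-1}\cup T_j}S\leq C\bigl(1+\cE(O_j)^{1/2}\bigr),\qquad1\leq j\leq N .
\end{equation}
Let $o<\infty$ be the largest of the left-hand sides.

On each component of $U_N\setminus\bigcup\overline{T_j}$, the function $S$ is at most its supremum $M$ over the one or two adjacent necks. To see this, take in \eqref{E:weak} the function equal to $(S-M)_+$ on the component and to $0$ elsewhere. The same holds for infima. Hence $\osc_{O_j}S\leq3o$, and \eqref{E:level} gives $\cE(O_j)\leq3o$. By \eqref{E:two}, $o\leq C(1+o^{1/2})$. We conclude that
\begin{equation}\label{E:unif}
\osc_{O_j}S\leq C,\qquad\cE(O_j)\leq C,\qquad 0\leq j\leq N,
\end{equation}
uniformly in $N$ and $\kappa$.

\emph{Step 4: properties} (1) \emph{and} (2). In $j$-units, $w=u_j\geq c$ on $B_{1/2}$, so $\int_{B_{1/2}}|\nabla S|^2\leq C\kappa^2$ by \eqref{E:unif}. On $B_{1/2}\setminus B_{1/8}$ we also have $w\leq C$. By Poincar\'e's inequality and local boundedness, the oscillation of $S$ on $\partial B_{1/4}$ is at most $C\kappa$. The maximum principle gives (1).

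For $0<j<N$, take $\zeta$ equal to $1$ before $T_j$, to $0$ after it, and affine in $t$ on $T_j$. Since $w\leq C\kappa$ on $T_j$, \eqref{E:weak} yields $\cE(T_j)\geq c$. If $S(x_j)\in[a,a+2]$, then $T_j\subset\{|S-a|\leq C\}$ by \eqref{E:unif}. The necks are disjoint, so \eqref{E:level} bounds the number of such $j$ by $C$.

Now normalize $S_N(x_0)=0$. By \eqref{E:unif} and interior estimates, a subsequence converges in $C^1_\loc(U)$. The limit $S$ solves the stated equation and satisfies (1), (2) and \eqref{E:unif}. Since
\begin{equation}\label{E:nondiv}
\Delta S+2w^{-1}\nabla w\cdot\nabla S=-\kappa^2m_0/w^2,
\end{equation}
it belongs to $H^2_\loc(U)$.

\emph{Step 5: property} (3). Let $x\in(D_j\cup Z_j)\setminus W_j$. In $j$-units, $w$ is non-negative and has $C^{1,1}$ norm at most $C$ on $B(x,\frac1{10})$. Taylor's formula gives $|\nabla w(x)|\leq Cw(x)^{1/2}$. On the ball of radius $\ell=cw(x)^{1/2}$ about $x$, therefore, $w$ is comparable to $w(x)$ and $|\nabla w|/w\leq C/\ell$. This ball lies in $O_j\cup O_{j+1}$, and the right-hand side of \eqref{E:nondiv} is bounded. The interior gradient estimate on this ball and \eqref{E:unif} give $|\nabla S(x)|\leq C/\ell$.
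\end{proof}

\section{Proofs of the main theorems}\label{S:5}

Proposition~\ref{P:phase} gives no uniform bound for $\nabla S$ in the wells $W_j$. It shows instead that the values taken by $S$ on the wells form a thin set. We will choose $\Phi$ so that, at these values, no kinetic energy has to be supplied.

\begin{proof}[Proof of Theorem~\ref{T:1}]
Proposition~\ref{P:suff} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Suppose that (C) fails, and take $w$ and $S$ from Section~\ref{S:4}.

Let $F=\bigcup_jS(W_j)$. By (1) and (2), the part of $F$ in any interval $[2i,2i+2]$ is covered by at most $C$ intervals of length $C\kappa$. Fix $\kappa$ so small that their total length is at most $1$. For any $\varepsilon_0>0$, the function
\[
P(s)=\varepsilon_0\min\{1,\dist(s,F)\}
\]
then satisfies the hypothesis of Lemma~\ref{L:Hill}. Let $k$ and $\Phi$ be given by that lemma. On $U$ define
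\[
\psi=w\,\Phi(S),\qquad V_*=\frac{\Delta w}w-k(S)|\nabla S|^2,
\]
and outside $U$ put $\psi=0$, $V_*=Q$. The function $\psi$ is locally bounded, and $\psi\in L^2$ by \eqref{E:mass}. Also $V_*\psi\in L^2_\loc(\IR^n)$, since $\Delta w\in L^2_\loc$ and $w|\nabla S|^2$ is bounded on each $D_j\cup Z_j$.

We check that $V_*\geq Q$. On $W_j$ we have $k(S)\leq P(S)=0$, so this follows from \eqref{E:slack}. On $(D_j\cup Z_j)\setminus W_j$, \eqref{E:slack} and (3) give, in $j$-units,
\[
w\,(V_*-Q)\geq c\kappa-C\varepsilon_0,
\]
which is positive if $\varepsilon_0$ is small.

In $U$, the equations for $S$ and $\Phi$ give
\begin{equation}\label{E:psi}
-\Delta\psi+V_*\psi=\kappa^2\,\Phi'(S)\,\frac{m_0}w=:e,
\end{equation}
and $e$ is bounded, with compact support in $U$. This identity holds in distributions on all of $\IR^n$. Indeed, near any point of $\partial U$, (3) shows that $\psi=O(w)$ and $|\nabla\psi|+|\nabla w|=O(w^{1/2})$. In particular $\psi$ is $C^1$ there, with $\nabla\psi=0$ outside $U$. Multiply a test function by $\chi(w/\epsilon)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The additional term in the weak formulation contains $\epsilon^{-1}\chi'(w/\epsilon)\nabla w\cdot\nabla\psi$. This is locally bounded uniformly in $\epsilon$ and tends to $0$ pointwise, so its contribution vanishes as $\epsilon\to0$.

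Finally,
\[
\Im\int\bar\psi e=\kappa^2\,\Im(\bar\Phi\Phi')\int m_0\neq0 .
\]
By Lemma~\ref{L:flux}, $Q$ is not confining.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Ole}]
Let $\ell=q^{-1/2}\leq1$ have Lipschitz constant $L$, and let $Q=-q$. Comparison with the lowest Dirichlet eigenvalue of a ball gives $r\geq\ell/(2+2L)$. So \eqref{E:Ole} implies (C).

For the converse we first show that there is $\varepsilon=\varepsilon(L)\in(0,1)$ with the following property: if $\ell\leq\varepsilon\rho$ on an arc in $\overline{B(x,\rho)}$ joining $x$ to $\partial B(x,\rho)$, then $r(x)\leq3\rho$. For $\varepsilon\rho\leq t\leq\rho$, the $t$-neighborhood of the arc has volume at least $c\rho t^{n-1}$, and $q\geq(1+L)^{-2}t^{-2}$ on it. Therefore
\[
\int_{B(x,2\rho)}q\geq\frac{c\rho^{n-2}}{(1+L)^2}\int_\varepsilon^1t^{n-4}\,dt .
\]
Since $n\leq3$, for small $\varepsilon$ this exceeds the Dirichlet integral $C\rho^{n-2}$ of a cut-off function equal to $1$ on $B(x,2\rho)$ and supported in $B(x,3\rho)$. The claim follows.

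Now let $\gamma$ go to infinity, with $\int_\gamma\ell\,ds<\infty$, and let $s_0=0$. Given $s_k$, let $\rho_k$ be the smallest $\rho\in2^\ZZ$ such that $\ell\leq\varepsilon\rho$ on $\gamma$ from time $s_k$ until the first later time at which $\gamma$ meets $\partial B(\gamma(s_k),\rho)$. Call that time $s_{k+1}$. Then $s_k\to\infty$, because $\rho_k\geq\ell(\gamma(s_k))$. By minimality, $\ell>\varepsilon\rho_k/2$ somewhere on this arc, whose length is at least $\rho_k$. The integral of $\ell$ over the arc is thus at least $c(L)\rho_k^2$, and $\sum\rho_k^2<\infty$. The polygon with vertices $\gamma(s_k)$ goes to infinity and has length at most $4\sum\rho_k^2$ in the metric $r|dx|$. So (C) fails, and Theorem~\ref{T:1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
In a thin collar $\{d<d_0\}$, $d_0<\frac12$, use the coordinates $t=d(x)$ and $\omega\in\partial\Om$, the nearest boundary point. Then $dx=\vartheta\,d\omega\,dt$, where $\vartheta=\prod_i(1-t\kappa_i(\omega))$ and the $\kappa_i$ are the principal curvatures. The function $\vartheta$ is $C^2$ and bounded away from $0$. Let $\Delta_t$ be the Laplace--Beltrami operator of $\{d=t\}$. For $\varphi=\vartheta^{1/2}\psi$,
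\begin{equation}\label{E:collar}
\vartheta^{1/2}\Delta\psi=\partial_t^2\varphi-\beta\varphi+\vartheta^{1/2}\Delta_t\psi,\qquad\beta=\vartheta^{-1/2}\partial_t^2\vartheta^{1/2}\in L^\infty .
\end{equation}

\emph{Sufficiency of} (K). Suppose that \eqref{E:def}, with $A=0$ and some $V\geq q(d)$, has a solution $0\neq\psi\in L^2(\Om)$. Regard $\varphi$ as an $H^2_\loc$ function of $t$ with values in $L^2(\partial\Om)$, and put $f(t)=\|\varphi(t)\|$. Then $f\in L^2(0,d_0)$. By \eqref{E:div} and the divergence theorem,
\[
|\Im\langle\varphi(t),\varphi'(t)\rangle|=\int_{\{d>t\}}|\psi|^2\geq c_1>0
\]
on some interval $(0,t_0]$. There $f>0$ and $\|\varphi'\|^2\geq(f')^2+c_1^2/f^2$. As $-\Delta_t\geq0$, \eqref{E:collar} gives $\frac12(f^2)''\geq\|\varphi'\|^2+(q-C_1)f^2$ for a constant $C_1$. Hence
\[
p:=\frac{f''}f-\frac{c_1^2}{f^4}+C_1\geq q\qquad\text{on }(0,t_0].
\]
Extend $p$ by $q$ to $(0,1]$. It is locally integrable. Near $0$, the functions $f\exp(\pm ic_1\int f^{-2})$ are independent square integrable solutions of $y''=(p-C_1)y$. The limit circle case does not depend on the spectral parameter, so $y''=py$ has real solutions $y_1,y_2\in L^2(0,1)$ with Wronskian $1$. Since $p\geq q$, Sturm's comparison theorem yields
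\[
K(t,s)\leq|y_1(t)y_2(s)-y_2(t)y_1(s)|\leq h(t)h(s),\qquad h=(y_1^2+y_2^2)^{1/2}.
\]
Thus (K) fails.

\emph{Necessity of} (K). Let $h\in L^2$ satisfy \eqref{E:maj}. We first replace $h$ by a subsolution. Put
\[
h^\circ(t)=\sup_sK(t,s)/h(s),\qquad g=(h^\circ)^\circ .
\]
Then $0<h^\circ\leq h$, and so $g\geq h^\circ$. The symmetry of $K$ gives $g\leq h$. Therefore
\[
K(t,s)\leq g(t)h^\circ(s)\leq g(t)g(s).
\]
On an interval carrying a positive solution $y$ of $y''=qy$, the inequality $f''\geq qf$ means that $f/y$ is convex in the variable $\int y^{-2}dt$. Each $K(\cdot,s)$ satisfies this inequality in distributions. Hence so does the supremum $g$, and $\nu=g''-qg$ is a non-negative measure.

We may assume that $\nu$ is a continuous function. To see this, write $\nu=\sum\nu_i$, with $\nu_i\geq0$ compactly supported in intervals as above which form a locally finite family. In the corresponding variable, $\nu_i$ determines a convex function $f_i$ which is affine near both ends. Let $\tilde f_i$ be its convolution with a narrow even mollifier. Then $y(\tilde f_i-f_i)$ is non-negative, compactly supported and as small as we wish. Adding these functions to $g$ makes $\nu$ continuous, and produces a function between $g$ and $2g$. So $g$ remains a square integrable majorant.

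Introduce $\xi=\int_t^{1/2}g^{-2}$, for $0<t\leq\frac12$, and $P(\xi)=g^3\nu\geq0$. For any $\Phi$,
\begin{equation}\label{E:Liou}
\Bigl(\frac{d^2}{dt^2}-q\Bigr)\bigl(g\,\Phi(\xi)\bigr)=g^{-3}(\Phi''+P\Phi).
\end{equation}
We need a bounded $\Phi$ with $\Phi''=-k\Phi$, $k\leq P$ and $\Im(\bar\Phi\Phi')\neq0$. If $\xi$ stays bounded as $t\to0$, take $\Phi=1+i\xi$. Otherwise, given $\xi_0=\xi(s)$, consider
\[
a(\xi)=-\frac{u_s(t)}{g(s)g(t)},\qquad t\leq s .
\]
It solves $a''=-Pa$ with $a(\xi_0)=0$, $a'(\xi_0)=1$. Up to its next zero, $a\leq1$, because $g$ is a majorant of $K$. If $\int_{\xi_0}^{\xi_0+2}P<\frac12$, we would thus have $a'>\frac12$ on $[\xi_0,\xi_0+2]$, and so $a(\xi_0+2)>1$, a contradiction. Hence all these integrals are at least $\frac12$. Extending $P$ by $P(0)+|\xi|$ for $\xi<0$, we obtain $\Phi$ from Lemma~\ref{L:Hill}.

By \eqref{E:Liou}, $Y=g\Phi(\xi)\in L^2(0,\frac12)$ solves $Y''=pY$, where $p=q+g^{-4}(P-k)\geq q$ is locally bounded, and $\Im(\bar YY')$ is a non-zero constant. Let $\chi(t)$ be smooth, equal to $1$ near $0$ and to $0$ for $t\geq d_0/2$. In the collar put
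\[
\psi=\vartheta^{-1/2}\chi(t)Y(t),\qquad V_*=p(t),
\]
and elsewhere put $\psi=0$, $V_*=q(d)$. By \eqref{E:collar},
\[
e=-\Delta\psi+V_*\psi=-\vartheta^{-1/2}(2\chi'Y'+\chi''Y)+\bigl(\beta-\vartheta^{1/2}\Delta_t\vartheta^{-1/2}\bigr)\psi .
\]
The last coefficient is real and bounded. So $e\in L^2(\Om)$ and $\Im\int\bar\psi e=|\partial\Om|\Im(\bar YY')\neq0$. By Lemma~\ref{L:flux}, $q(d)$ is not confining.
\end{proof}

\begin{remark}
The same proof, with $t=|x|\to\infty$ and $\vartheta=t^{n-1}$, settles radial bounds in every dimension: a locally bounded $q(|x|)$ is confining on $\IR^n$ if and only if $K$ has no majorant $h(t)h(s)$ on $(1,\infty)^2$ with $h\in L^2(1,\infty)$.
\end{remark}

It remains to treat the higher dimensions.

\begin{proof}[Proof of Theorem~\ref{T:3}]
The first statement is contained in Proposition~\ref{P:suff}. For the second, take $Q$ as in \eqref{E:wells}, with $\lambda^2$ larger than the lowest Dirichlet eigenvalue of $B_1$, and $\rho_j\leq l_j<1$. Then $r(x_j)\leq\rho_j$, so $r\leq2l_j$ on $[x_j,x_{j+1}]$, and (C) fails. We show that $Q$ is confining if the $\rho_j$ are small enough.

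For an integer $k\geq1$, let $A_k=\{k<|x|<k+1\}$. Let $X_k$ be the set of the $x_j$ with $k-1\leq|x_j|\leq k+2$, and let $N$ be their number. Choose $0<a\leq1/(24N)$ so that the balls $B(x_j,a)$, $x_j\in X_k$, are disjoint, and put $L=N/a^2$. We require $\rho_j<ae^{-L}$ for $x_j\in X_k$. As $k$ varies, this imposes finitely many conditions on each $\rho_j$.

The function
\[
v=1+\frac1N\sum_{x_j\in X_k}\Bigl(\frac a{|x-x_j|}\Bigr)^{n-2}
\]
is harmonic off $X_k$, and $1\leq v\leq2$ outside the balls $B(x_j,a)$. Because $n\geq4$, we have $v\geq L^{-1}|x-x_j|^{-2}$ in $B(x_j,a)$.

Fix a smooth $0\leq\chi\leq1$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Let $z_0\in C_0^\infty(A_k)$, $z_0\geq0$, be equal to $1$ for $k+\frac13\leq|x|\leq k+\frac23$, with $C^2$ norm bounded independently of $k$. Put
\[
z=z_0\prod_{x_j\in X_k}\chi\Bigl(\frac1L\ln\frac{|x-x_j|}a\Bigr).
\]
Then $Q=0$ on the support of $z$. In $B(x_j,a)$ we have $|\Delta z|\leq C+CL^{-1}|x-x_j|^{-2}$. So $|\Delta z|\leq Cv$ everywhere, with $C$ independent of $k$.

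Now let $V\geq Q$, let $\psi\in L^2$ solve \eqref{E:def} with $A=0$, and put $\sigma=|\psi|^2$. On the support of $z$ we have $\frac12\Delta\sigma\geq|\nabla\psi|^2$, and \eqref{E:div} gives
\[
\frac12\Delta\Bigl(\frac\sigma v\Bigr)\geq v\Bigl|\nabla\frac{|\psi|}v\Bigr|^2+\frac{|J|^2}{\sigma v}.
\]
Multiplying by $z$ and integrating by parts, we find
\begin{equation}\label{E:shell}
\int\frac zv\cdot\frac{|J|^2}\sigma\leq C\int_{A_k}\sigma .
\end{equation}
Let $E$ be the set of $s\in[k+\frac13,k+\frac23]$ at distance at least $a$ from all $|x_j|$. Then $|E|\geq\frac14$, and $z/v\geq\frac12$ when $|x|\in E$. By \eqref{E:div}, the flux of $J$ through the sphere $|x|=s$ has absolute value $\int_{|x|<s}\sigma$. Integrating over $E$, and using the Cauchy--Schwarz inequality and \eqref{E:shell}, we get
\[
\frac14\int_{|x|<k}\sigma\leq\int_{|x|\in E}|J|\leq C\int_{A_k}\sigma .
\]
The right-hand side tends to $0$ as $k\to\infty$. Hence $\psi=0$, and $Q$ is confining.
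\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BLV} A.~Bisterzo, S.~Lincastri, G.~Veronelli, $L^p$-Liouville properties and realizations of Schr\"odinger operators on incomplete Riemannian manifolds, arXiv:2610.29514.

\bibitem{BMS} M.~Braverman, O.~Milatovic, M.~Shubin, Essential self-adjointness of Schr\"odinger-type operators on manifolds, \emph{Russian Math. Surveys} \textbf{57} (2002), 641--692.

\bibitem{Bru} A.~G.~Brusentsev, Self-adjointness of elliptic differential operators in $L_2(G)$, and correction potentials, \emph{Trans. Moscow Math. Soc.} \textbf{65} (2004), 31--61.

\bibitem{EEM} M.~S.~P.~Eastham, W.~D.~Evans, J.~B.~McLeod, The essential self-adjointness of Schr\"odinger-type operators, \emph{Arch. Rational Mech. Anal.} \textbf{60} (1976), 185--204.

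\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Har} P.~Hartman, The number of $L^2$-solutions of $x''+q(t)x=0$, \emph{Amer. J. Math.} \textbf{73} (1951), 635--645.

\bibitem{IK} T.~Ikebe, T.~Kato, Uniqueness of the self-adjoint extension of singular elliptic differential operators, \emph{Arch. Rational Mech. Anal.} \textbf{9} (1962), 77--92.

\bibitem{Ism} R.~S.~Ismagilov, On the self-adjointness of the Sturm--Liouville operator, \emph{Uspekhi Mat. Nauk} \textbf{18} (1963), no.~5, 161--166.

\bibitem{Kur} H.~Kurss, A limit-point criterion for nonoscillatory Sturm--Liouville differential operators, \emph{Proc. Amer. Math. Soc.} \textbf{18} (1967), 445--449.

\bibitem{Lev} N.~Levinson, Criteria for the limit-point case for second order linear differential operators, \emph{\v Casopis P\v est. Mat. Fys.} \textbf{74} (1949), 17--20.

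\bibitem{Mil} O.~Milatovic, Self-adjointness of non-semibounded covariant Schr\"odinger operators on Riemannian manifolds, arXiv:2104.07002.

\bibitem{Mir} K.~A.~Mirzoev, The Cauchy function and $L^p_w$-properties of solutions of quasidifferential equations, \emph{Russian Math. Surveys} \textbf{46} (1991), no.~4.

\bibitem{NN} G.~Nenciu, I.~Nenciu, On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\IR^n$, \emph{Ann. Henri Poincar\'e} \textbf{10} (2009), 377--394; arXiv:0811.2982.

\bibitem{NN2} G.~Nenciu, I.~Nenciu, Weak anisotropic Hardy inequality: essential self-adjointness of drift-diffusion operators on domains in $\IR^d$, revisited, arXiv:2205.10494.

\bibitem{Ole} I.~M.~Oleinik, On the connection of the classical and quantum mechanical completeness of a potential at infinity on complete Riemannian manifolds, \emph{Math. Notes} \textbf{55} (1994), 380--386.

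\bibitem{PRS} D.~Prandi, L.~Rizzi, M.~Seri, Quantum confinement on non-complete Riemannian manifolds, \emph{J. Spectr. Theory} \textbf{8} (2018), 1221--1280.

\bibitem{RR} J.~Rauch, M.~Reed, Two examples illustrating the differences between classical and quantum mechanics, \emph{Comm. Math. Phys.} \textbf{29} (1973), 105--111.

\bibitem{Read} T.~T.~Read, A limit-point criterion for expressions with oscillatory coefficients, \emph{Pacific J. Math.} \textbf{66} (1976), 243--255.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{RB} F.~S.~Rofe-Beketov, Conditions for the self-adjointness of the Schr\"odinger operator, \emph{Math. Notes} \textbf{8} (1970), 888--894.

\bibitem{Sea} D.~B.~Sears, Note on the uniqueness of the Green's functions associated with certain differential equations, \emph{Canad. J. Math.} \textbf{2} (1950), 314--325.

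\bibitem{Shen} Z.~Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} \textbf{45} (1995), 513--546.

\end{thebibliography}

\end{document}
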